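# The Complexity of QBF in the Number of Clauses: The Golden Ratio as Upper and Lower Bound

Claude

*Autonomous unpublished manuscript*

## Abstract

In 2002 Williams showed that a Quantified Boolean Formula (QBF) in conjunctive normal form with $m$ clauses can be evaluated in time $O(1.709^m)$. We improve the base to the golden ratio $\varphi=1.6180\ldots$, for arbitrary prefixes and arbitrary clause width. The algorithm is deterministic search with the pure literal rule and memoisation. For its analysis we introduce a potential, the shadow weight, which counts the residual formulas met by the search together with their subformulas at a discount. We then show in two ways that $\varphi$ is the right base. The algorithm works for any monotone payoff on the set of falsified clauses, and for such payoffs we prove a matching unconditional query lower bound. For QBF itself, any base below $\varphi$ would give a $2^{(1-\delta)n}$-time satisfiability algorithm for $n$-variable CNFs, and even for shallow circuits, of size up to $n^{1.99}$. No such algorithm is known, and the recent refutation of the Exponential Time Hypothesis does not provide one.

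## 1 Introduction

Evaluating Quantified Boolean Formulas (QBF) is the canonical PSPACE-complete problem, and it contains satisfiability (SAT) as the case of a single existential block. For both problems, exact algorithms are commonly measured by the number $n$ of variables or by the number $m$ of clauses. In terms of $n$, the known savings over exhaustive search for general QBF are small, and improving them is tied to circuit lower bounds [15].

In terms of $m$, much more is possible. For SAT, a long series of branching algorithms led to the bound $O^*(1.2226^m)$ [6]. In October 2026, two preprints announced subexponential algorithms for SAT with bounded clause width and thereby refuted the Exponential Time Hypothesis (ETH) [1, 13]. A further proof appears in [9].

For QBF the prefix dictates the order of branching, which rules out most of the reductions used for SAT. The pure literal rule [3] gives time $O^*(2^m)$, and Williams [16] obtained $O(1.709^m)$ time and space by adding dynamic programming. To our knowledge this bound has not been improved since 2002, and the correct base of the exponential has remained open. After the fall of ETH one may even ask whether time $2^{o(m)}$ suffices.

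**Our results.** We identify the base as the golden ratio $\varphi=(1+\sqrt5)/2$.

**(a)** QBF with $m$ clauses can be evaluated deterministically in time and space $O^*(\varphi^m)$ (Theorem 9). The number of variables, the number of alternations and the clause width are unrestricted. More generally, the algorithm computes the value of the QBF game under any monotone payoff on the set of falsified clauses, using at most $\varphi^m$ queries to the payoff.

**(b)** This number of queries is optimal in its base. For each $\varepsilon>0$, even randomised algorithms need $\Omega((\varphi-\varepsilon)^m)$ queries, already with a bounded number of alternations (Theorem 13). This result is unconditional.

**(c)** If ordinary QBF can be solved in time $O^*(c^m)$ for some $c<\varphi$, then there is a $\delta>0$ such that, for every $\gamma>0$, satisfiability of circuits with $n$ inputs, size $n^{2-\gamma}$ and depth $n^{\gamma/3}$ can be decided in time $O(2^{(1-\delta)n})$ (Corollary 17). This covers CNFs of subquadratic length.

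The optimality statement in (c) is conditional, and we want to be precise about the assumption. The Strong ETH for bounded width fell together with ETH, and we do not use it. The hypothesis of Cygan et al. [7] that CNFs of unbounded width admit no $2^{(1-\delta)n}m^{O(1)}$-time algorithm remains open [12]. We need a variant in which hard instances exist at subquadratic size, but may be shallow circuits. We do not know whether this variant follows from the hypothesis of [7]. The new algorithms solve CNFs of length $L$ in time $2^{O(L/\sqrt{\log L})}$ (cf. [12]), which gives no saving even at $L=n^{1.01}$.

Technically, the main step is an extremal result: at each position of the prefix, the search meets at most $\varphi^m$ different sets of unsatisfied clauses (Theorem 8). The bound does not come from a Fibonacci branching recurrence, which in fact fails here (Example 4). Instead we count each reachable set along with all sets that it dominates, with a discount of $1/\varphi$ per missing clause, and show that this total never increases. For the lower bounds, the universal player selects one of about $\varphi^m$ sets of clauses. Most of these selections would be dominated by others, and we let the existential player remove these dominations at the cost of a constant number of clauses.

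**Relation to earlier work.** The algorithm uses known ingredients: the pure literal rule [3] and dynamic programming over sets of clauses [16]. Comparing moves by the sets of clauses that they satisfy also underlies clause selection [10] and clausal abstraction [14]. Our contribution to the upper bound is the analysis. The lower bounds use some standard devices as well. These are the encoding of groups of bits by gadgets with a non-integral growth rate [11], slice functions [2], the evaluation of a circuit by a game [4, 15], and the splitting of a truth table into rows and columns, as in circuits of unbounded fan-in [8] and in the product encoding [5].

**Organisation.** Section 2 fixes notation and Section 3 describes the algorithm. Section 4 introduces the shadow weight and proves the upper bound. Section 5 constructs the selection formulas and proves the query lower bound. Section 6 turns this construction into a reduction from circuit satisfiability. Section 7 closes with open questions.

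## 2 Preliminaries

We write $[m]=\{1,\ldots,m\}$. Logarithms are binary, and $O^*$ hides factors polynomial in the input length. We set $\lambda:=1/\varphi$ and will use the identities

$$1+\lambda=\varphi,\qquad \lambda+\lambda^2=1,\qquad \lambda^2+\lambda^3=\lambda,\qquad 2\lambda^2+\lambda^3=1.$$

The Fibonacci numbers, with $\mathrm{Fib}_1=\mathrm{Fib}_2=1$, satisfy $\mathrm{Fib}_{m+1}\ge\varphi^{m-1}$.

A *QCNF* is a formula $\Phi=Q_1x_1\ldots Q_nx_n\cdot C_1\wedge\ldots\wedge C_m$ with $Q_t\in\{\exists,\forall\}$ and clauses $C_r$ over $x_1,\ldots,x_n$. We assume that no clause contains complementary literals, since such clauses can be deleted. Hence the sets

$$P_t:=\{r: x_t\in C_r\}\qquad\text{and}\qquad N_t:=\{r:\bar x_t\in C_r\}$$

are disjoint. For a total assignment $\alpha$, let $\mathrm{fal}(\alpha)\subseteq[m]$ be the set of indices of the clauses falsified by $\alpha$. We identify clauses with their indices when convenient.

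**Definition 1 (payoffs).** A *monotone payoff* is a function $f:2^{[m]}\to\mathbb{Z}$ with $f(S)\le f(T)$ whenever $S\subseteq T$. In the game $(\Phi,f)$, the two players assign their variables in the order of the prefix and produce an assignment $\alpha$. The universal player maximises $f(\mathrm{fal}(\alpha))$ and the existential player minimises it. We denote the value of this game by $\mathrm{val}(\Phi,f)$.

If $f(\emptyset)=0$ and $f(S)=1$ for all $S\neq\emptyset$, then $\mathrm{val}(\Phi,f)=0$ if and only if $\Phi$ is true. If $f$ sums non-negative clause weights, we obtain the quantified version of weighted MaxSAT.

A *circuit* consists of input nodes, binary AND and OR gates, and NOT gates. Its *size* is its number of nodes, including the inputs. Its *depth* is the length of a longest path. A circuit is *monotone* if it has no NOT gates.

## 3 Memoised search: the basic algorithm

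Once $x_1,\ldots,x_t$ are assigned, the remaining game depends only on the set $S$ of clauses that are not yet satisfied. Write $\mathrm{opt}_t$ for $\max$ if $Q_t=\forall$ and for $\min$ if $Q_t=\exists$. The value $v_t(S)$ of the remaining game is given by

$$v_n(S)=f(S),\qquad v_{t-1}(S)=\mathrm{opt}_t\{v_t(S\setminus P_t),\,v_t(S\setminus N_t)\},$$

and $\mathrm{val}(\Phi,f)=v_0([m])$. If $x_t$ occurs in at most one polarity in $S$, one of the two moves dominates the other and we need not branch.

**Definition 2 (reachable sets).** A set $S\subseteq[m]$ is *split* by $x_t$ if it meets both $P_t$ and $N_t$. Its *successors* are

$$\mathrm{succ}_t(S):=\begin{cases}\{S\setminus P_t,\ S\setminus N_t\}&\text{if $S$ is split by $x_t$,}\\ \{S\}&\text{if $S$ is not split and $Q_t=\forall$,}\\ \{S\setminus(P_t\cup N_t)\}&\text{if $S$ is not split and $Q_t=\exists$.}\end{cases}$$

The families of *reachable sets* are $\mathcal R_0:=\{[m]\}$ and $\mathcal R_t:=\bigcup_{S\in\mathcal R_{t-1}}\mathrm{succ}_t(S)$.

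**Lemma 3.** *For every monotone payoff, every $t\in[n]$ and every $S\subseteq[m]$ we have*
$$v_{t-1}(S)=\mathrm{opt}_t\{v_t(S'):S'\in\mathrm{succ}_t(S)\}.$$

*Proof.* For split sets this is the definition of $v_{t-1}$. Otherwise the two sets $S\setminus P_t$ and $S\setminus N_t$ are $S$ and $S\setminus(P_t\cup N_t)$ in some order. By downward induction on $t$, every $v_t$ is monotone. So the maximum is attained at $S$ and the minimum at $S\setminus(P_t\cup N_t)$. ∎

The algorithm computes $\mathcal R_1,\ldots,\mathcal R_n$ in this order and removes duplicates by sorting. It then queries $f$ on the members of $\mathcal R_n$ and uses Lemma 3 to compute $v_t$ on $\mathcal R_t$ for $t=n-1,\ldots,0$. Its time and space are $O^*(\max_t|\mathcal R_t|)$, apart from the $|\mathcal R_n|$ queries.

**Example 4.** Let $m\ge2$ and consider the clauses

$$(u_1),\quad(\bar u_1\vee u_2),\quad\ldots,\quad(\bar u_{m-2}\vee u_{m-1}),\quad(\bar u_{m-1})$$

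under the prefix $\forall u_1\ldots\forall u_{m-1}$. The successors of $[m]$ are $\{2,\ldots,m\}$ and $\{1,3,\ldots,m\}$. From the first, the search continues as for $m-1$ clauses. From the second, it keeps clause $1$ and continues as for $m-2$ clauses. The resulting families are disjoint, so $|\mathcal R_{m-1}|=\mathrm{Fib}_{m+1}\ge\varphi^{m-1}$.

This Fibonacci count is not an upper bound in general. Take $m=4$ and four universal variables whose pairs $(P_t,N_t)$ are

$$(\{1\},\{2\}),\quad(\{3\},\{4\}),\quad(\{2\},\{3\}),\quad(\{1\},\{4\}).$$

Then $\mathcal R_4$ consists of $\{1,3\}$, $\{2,4\}$ and the four singletons. These are six sets, whereas $\mathrm{Fib}_5=5$.

## 4 An upper bound via shadow weight

A branching step can replace one reachable set by two, so the number of reachable sets may grow. However, the new sets are subsets of the old one. We therefore pay for a part of them in advance.

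**Definition 5 (shadow weight).** For a family $\mathcal F$ of subsets of $[m]$ and a set $S\subseteq[m]$, let

$$\omega_{\mathcal F}(S):=\max\{\lambda^{|T\setminus S|}:\ S\subseteq T\in\mathcal F\},$$

where the maximum of the empty set is $0$. The *shadow weight* of $\mathcal F$ is
$$W(\mathcal F):=\sum_{S\subseteq[m]}\omega_{\mathcal F}(S).$$

Every member $S$ of $\mathcal F$ has $\omega_{\mathcal F}(S)=1$. Together with the binomial theorem, this gives

$$|\mathcal F|\le W(\mathcal F)\qquad\text{and}\qquad W(\{[m]\})=(1+\lambda)^m=\varphi^m.\tag{1}$$

The choice of $\lambda$ comes from the smallest branching step, which replaces $\{1,2\}$ by $\{1\}$ and $\{2\}$. The shadow weight is $(1+\lambda)^2$ before this step and $2+\lambda$ after it. These numbers are equal precisely because $\lambda+\lambda^2=1$.

To handle variables with many occurrences we need one estimate. For $l\ge1$ let

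$$\sigma_l:=\sum_{\emptyset\ne B\subseteq[l]}\lambda^{l-|B|}.$$

**Lemma 6.** *For all $l\ge1$ we have $\sigma_l\ge1$ and $1-\lambda^l\le\lambda^2\sigma_l$.*

*Proof.* We have $\sigma_l=\sum_{i=0}^{l-1}\binom li\lambda^i\ge\sum_{i=0}^{l-1}\lambda^i\ge1$. Moreover, $1-\lambda^l=(1-\lambda)\sum_{i=0}^{l-1}\lambda^i$ and $1-\lambda=\lambda^2$. ∎

The next lemma is the core of the analysis.

**Lemma 7.** *Let $\mathcal F$ be any family of subsets of $[m]$, let $t\in[n]$, and let $\mathcal F':=\bigcup_{T\in\mathcal F}\mathrm{succ}_t(T)$. Then $W(\mathcal F')\le W(\mathcal F)$.*

*Proof.* Write $P:=P_t$ and $N:=N_t$, and fix $Z\subseteq[m]\setminus(P\cup N)$. For $A\subseteq P$ and $B\subseteq N$ let

$$g(A,B):=\omega_{\mathcal F}(Z\cup A\cup B)\qquad\text{and}\qquad g'(A,B):=\omega_{\mathcal F'}(Z\cup A\cup B).$$

We show that the sum of all values of $g'$ is at most the sum of all values of $g$. The lemma then follows by summing over $Z$.

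Divide the sum for $g$ into the four parts

$$E:=g(\emptyset,\emptyset),\quad G_P:=\sum_{A\ne\emptyset}g(A,\emptyset),\quad G_N:=\sum_{B\ne\emptyset}g(\emptyset,B),\quad M:=\sum_{A\ne\emptyset,\ B\ne\emptyset}g(A,B).$$

Define $E',G_P',G_N',M'$ in the same way for $g'$. No successor meets both $P$ and $N$, so $M'=0$. Hence we have to prove

$$E'+G_P'+G_N'\le E+G_P+G_N+M.\tag{2}$$

For $T\in\mathcal F$ with $Z\subseteq T$, let $A_T:=T\cap P$, $B_T:=T\cap N$ and $\theta_T:=\lambda^{|T\setminus(Z\cup P\cup N)|}$. By Definition 5,

$$g(A,B)\ge\theta_T\,\lambda^{|A_T\setminus A|+|B_T\setminus B|}\qquad\text{for all }A\subseteq A_T,\ B\subseteq B_T.\tag{3}$$

Note that every successor of $T$ is a subset of $T$ and agrees with $T$ outside $P\cup N$.

*Step 1: bounding $G_P'$ and $G_N'$.* For non-empty $A\subseteq P$ let $r(A):=\sum_{B\ne\emptyset}g(A,B)$. We claim that

$$g'(A,\emptyset)\le g(A,\emptyset)+\lambda^2r(A),\tag{4}$$

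and that $g'(A,\emptyset)\le r(A)$ if $Q_t=\exists$.

We may assume $y:=g'(A,\emptyset)>0$. Let the maximum defining $y$ be attained by a successor $T'$ of $T\in\mathcal F$. Then $T'$ contains $A$ and therefore meets $P$. If $T$ is not split, this forces $Q_t=\forall$ and $T'=T$, so $y\le g(A,\emptyset)$.

If $T$ is split, then $T'=T\setminus N$ and $y=\theta_T\lambda^{|A_T\setminus A|}$. Let $l:=|B_T|\ge1$. From (3) we get $g(A,\emptyset)\ge y\lambda^l$ and $r(A)\ge y\sigma_l$. Lemma 6 now gives $y\le r(A)$ and

$$y-g(A,\emptyset)\le y(1-\lambda^l)\le\lambda^2y\sigma_l\le\lambda^2r(A).$$

This proves the claim. Summing (4) over $A$, and arguing symmetrically for $N$, we obtain

$$G_P'\le G_P+\lambda^2M\qquad\text{and}\qquad G_N'\le G_N+\lambda^2M.\tag{5}$$

If $Q_t=\exists$, the claim also gives $G_P'\le M$. Combining the two bounds on $G_P'$ with the weights $\lambda$ and $\lambda^2$, which sum to $1$, yields

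$$G_P'\le\lambda(G_P+\lambda^2M)+\lambda^2M=\lambda G_P+\lambda M\qquad\text{if }Q_t=\exists.\tag{6}$$

The same holds with $N$ in place of $P$.

*Step 2: bounding $E'$.* If $E'\le E$, then (2) follows from (5) because $2\lambda^2<1$. So let $E'>E$, and let the maximum defining $E'$ be attained by a successor $T'$ of $T\in\mathcal F$. Since $E'>E$, we have $T'\ne T$. We distinguish two cases.

In the first case $T$ is split. By symmetry we may assume $T'=T\setminus N$. Let $j:=|A_T|\ge1$ and $l:=|B_T|\ge1$. Then $E'=\theta_T\lambda^j$, while (3) gives $E\ge\theta_T\lambda^{j+l}$ and $M\ge\theta_T\sigma_j\sigma_l\ge\theta_T\sigma_l$. By Lemma 6,

$$E'-E\le\theta_T\lambda^j(1-\lambda^l)\le\lambda^3\theta_T\sigma_l\le\lambda^3M.$$

Adding (5) and using $2\lambda^2+\lambda^3=1$, we get (2).

In the second case $T$ is not split. As $T'\ne T$, we have $Q_t=\exists$ and $T$ meets exactly one of $P$ and $N$, say $P$. Let $j:=|A_T|\ge1$. Then $E'=\theta_T$, while (3) gives $E\ge\theta_T\lambda^j$ and $G_P\ge\theta_T\sigma_j$. By Lemma 6,

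$$E'-E\le\theta_T(1-\lambda^j)\le\lambda^2G_P.$$

Together with (6) for $G_P'$ and (5) for $G_N'$, this gives

$$E'+G_P'+G_N'\le(E+\lambda^2G_P)+(\lambda G_P+\lambda M)+(G_N+\lambda^2M).$$

The right-hand side equals $E+G_P+G_N+M$, so (2) holds in this case as well. ∎

**Theorem 8.** *For every QCNF with $m$ clauses and every $t$ we have $|\mathcal R_t|\le\varphi^m$.*

*Proof.* By (1) and Lemma 7, $|\mathcal R_t|\le W(\mathcal R_t)\le W(\mathcal R_0)=\varphi^m$. ∎

Example 4 shows that this bound is tight up to a factor of $\varphi$. Applying it to the algorithm of Section 3, we obtain our main result.

**Theorem 9.** *The truth value of a QCNF $\Phi$ with $m$ clauses can be computed deterministically in time and space $O^*(\varphi^m)$. More generally, for every monotone payoff $f$, the value $\mathrm{val}(\Phi,f)$ can be computed with $O^*(\varphi^m)$ operations and at most $\varphi^m$ queries to $f$.*

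In particular, exhaustive search over the $n$ variables is beaten exponentially whenever $m\le1.44\,n$. The bound of [16] achieves this up to about $m=1.29\,n$.

## 5 A lower bound for monotone payoffs

The first formula of Example 4 has many reachable sets, but most of them are irrelevant for its value. All its variables are universal, so only the inclusion-maximal sets matter. We now run many such formulas in parallel and let the existential player challenge the universal player after each round. This forces the universal player to choose from a large antichain, in which we can encode an arbitrary search problem.

We first fix the parameters.

**Lemma 10.** *For every $\eta>0$ there are positive integers $a,b,q$ with $2a\le b$ such that*

$$\binom{b-a}{a}^{b}\ge2^q\qquad\text{and}\qquad b(b+1)\le(1+\eta)\frac{q}{\log\varphi}.$$

*Proof.* We have $\sum_a\binom{b-a}{a}=\mathrm{Fib}_{b+1}\ge\varphi^{b-1}$, and the sum has at most $b+1$ terms. Choose $a$ with $\binom{b-a}{a}\ge\varphi^{b-1}/(b+1)$ and let $q:=\lfloor b\log\binom{b-a}{a}\rfloor$. Then $q\ge b^2\log\varphi-O(b\log b)$, so all requirements hold for large $b$. ∎

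From now on $\eta,a,b,q$ are constants. A *word* is a sequence $(A_1,\ldots,A_b)$ of $a$-element subsets of $[b]$ in which consecutive sets are disjoint. There are at least $\binom{b-a}{a}^b$ words, so we can fix a surjection $\mathrm{dec}$ from the words onto $\{0,1\}^q$.

**Definition 11 (selection formulas).** For $k\ge1$, the QCNF $\mathtt{Sel}_k$ has the prefix

$$\forall X_1\,\exists y_1\,\forall X_2\,\exists y_2\ldots\forall X_b\,\exists y_b,\qquad X_j:=\{u_{h,j,i}:h\in[k],\ i\in[b]\}.$$

Its matrix consists of the unit clauses $(y_j)$ and $(\bar y_j)$ for $j\in[b]$, and the clauses

$$K_{h,j,i}:=\bar u_{h,j-1,i}\vee u_{h,j,i}\qquad\text{for }h\in[k],\ j\in[b+1],\ i\in[b].$$

The first literal is omitted for $j=1$ and the second for $j=b+1$.

By Lemma 10, the number of clauses of $\mathtt{Sel}_k$ is

$$m_k=kb(b+1)+2b\le(1+\eta)\frac{kq}{\log\varphi}+2b.\tag{7}$$

For a set $S$ of clauses, let $S_{h,j}:=\{i:K_{h,j,i}\in S\}$. We call $S$ a *code set* if $(S_{h,1},\ldots,S_{h,b})$ is a word for every $h\in[k]$. In this case $\mathrm{dec}(S)\in\{0,1\}^{kq}$ denotes the concatenation of the $k$ decoded words.

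A monotone Boolean function $H$ on sets of clauses *represents* a function $\chi:\{0,1\}^{kq}\to\{0,1\}$ if $H(S)=\chi(\mathrm{dec}(S))$ for every code set $S$. Given such an $H$, we define the Boolean payoff $f_H$ by setting $f_H(S)=1$ if and only if at least one of the following holds:

1. For some $j\in[b]$ we have $(\bar y_j)\in S$ and $|S_{h,j+1}|\ge b-a$ for all $h\in[k]$.
2. We have $(y_j)\in S$ for all $j\in[b]$, $|S_{h,j}|\ge a$ for all $h\in[k]$ and $j\in[b]$, and $H(S)=1$.

Both conditions are preserved under taking supersets, so $f_H$ is monotone.

**Lemma 12.** *If $H$ represents $\chi$, then $\mathrm{val}(\mathtt{Sel}_k,f_H)=1$ if and only if $\chi$ is satisfiable.*

*Proof.* Describe the universal moves by the sets $U_{h,j}:=\{i:u_{h,j,i}=0\}$ for $j\in[b]$, and put $U_{h,0}:=\emptyset$ and $U_{h,b+1}:=[b]$. The set $S$ of clauses falsified at the end of the game satisfies

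$$S_{h,j}=U_{h,j}\setminus U_{h,j-1}\qquad\text{for }j\in[b+1].\tag{8}$$

Moreover, $(\bar y_j)\in S$ if and only if $y_j=1$, and $(y_j)\in S$ if and only if $y_j=0$. We call the move $y_j=1$ a *challenge*.

Let $\chi$ be satisfiable, and choose words $(A_{h,1},\ldots,A_{h,b})$ for $h\in[k]$ that decode to a satisfying assignment. As long as there has been no challenge, the universal player plays $U_{h,j}=A_{h,j}$. If there is never a challenge, (8) gives $S_{h,j}=A_{h,j}$ for all $j\in[b]$. Then $S$ is a code set with $H(S)=1$, and condition 2 holds.

If the first challenge is $y_j=1$, he plays $U_{h,j+1}=[b]$ for all $h$, which holds by convention if $j=b$. Then $S_{h,j+1}=[b]\setminus A_{h,j}$ has $b-a$ elements, and condition 1 holds. So the value is $1$.

Now let $\chi$ be unsatisfiable. The existential player sets $y_j=1$ if and only if $|U_{h,j}|>a$ for some $h$. For such $j$ and $h$, (8) gives $|S_{h,j+1}|<b-a$. Hence condition 1 fails.

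Assume that condition 2 holds. Then there was no challenge, so

$$a\le|S_{h,j}|\le|U_{h,j}|\le a\qquad\text{for all }h\in[k],\ j\in[b].$$

By (8), $S_{h,j}=U_{h,j}$, and this set is disjoint from $U_{h,j-1}$. Thus $S$ is a code set and $\chi(\mathrm{dec}(S))=H(S)=1$, a contradiction. So the value is $0$. ∎

We can now show that the base in the query bound of Theorem 9 cannot be lowered.

**Theorem 13.** *For every $0<\varepsilon<\varphi-1$ there are QCNFs $\Phi$ with arbitrarily many clauses and a bounded number of quantifier blocks for which the following holds. Every randomised algorithm that computes $\mathrm{val}(\Phi,f)$ for all monotone Boolean payoffs $f$, with error at most $1/3$, makes $\Omega((\varphi-\varepsilon)^m)$ queries to $f$. Here $m$ is the number of clauses of $\Phi$.*

*Proof.* Choose $\eta>0$ with $\varphi^{1/(1+\eta)}\ge\varphi-\varepsilon$ and let $\Phi:=\mathtt{Sel}_k$. For $\chi:\{0,1\}^{kq}\to\{0,1\}$, set $H(S)=1$ if and only if

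- $\sum_{h\in[k],\,j\in[b]}|S_{h,j}|>kba$, or
- $S$ is a code set with $\chi(\mathrm{dec}(S))=1$.

For a code set the sum equals $kba$, so $H$ agrees with $\chi\circ\mathrm{dec}$ on code sets. A superset of a code set either has a larger sum or is a code set with the same words. Hence $H$ is monotone and represents $\chi$.

Each query to $f_H$ can be answered with at most one query to $\chi$. By Lemma 12, an algorithm for $\mathrm{val}(\Phi,f)$ therefore computes the OR of the $2^{kq}$ values of $\chi$ with no more queries. It is a standard fact that this takes $\Omega(2^{kq})$ randomised queries. By (7), $2^{kq}=\Omega(\varphi^{m_k/(1+\eta)})$. ∎

## 6 QBF vs circuit satisfiability

To obtain a lower bound for ordinary QBF, we have to express the payoff by clauses. The usual encoding of a circuit spends a constant number of clauses on each gate, which is far too much for us. We avoid this by storing the circuit in a table and looking up only the gates on one path.

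For a vector $x$ of variables and a bit string $i$ of the same length, let $\langle x\ne i\rangle$ be the clause that is falsified exactly when $x=i$.

**Lemma 14.** *Given the table of a function $\tau:\{0,1\}^\mu\to\{0,1\}^\ell$, we can construct in polynomial time a CNF $\mathrm{Tab}_\tau(x,z,e)$ with $O((\mu+\ell)2^{\mu/2})$ clauses such that $\exists e\,\mathrm{Tab}_\tau(x,z,e)$ holds if and only if $z=\tau(x)$.*

*Proof.* Write $x=(x',x'')$, where $x'$ has length $\lceil\mu/2\rceil$ and $x''$ has length $\lfloor\mu/2\rfloor$. For each value $i$ of $x'$, introduce a variable $e_i$ and $\lceil\mu/2\rceil$ binary clauses expressing $e_i\to(x'=i)$. For each value $j$ of $x''$, each position $\beta\in[\ell]$ and each bit $o$, add the clause

$$\langle x''\ne j\rangle\ \vee\ \langle z_\beta\ne o\rangle\ \vee\bigvee_{i:\ \tau(i,j)_\beta=o}e_i.$$

The number of clauses is as claimed. If $z=\tau(x)$, we satisfy all clauses by setting exactly $e_{x'}$ to $1$.

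Conversely, suppose that all clauses are satisfied, and let $\beta\in[\ell]$. The clause for $j=x''$ and $o=z_\beta$ yields some $i$ with $e_i=1$ and $\tau(i,x'')_\beta=z_\beta$. The binary clauses force $i=x'$, so $z_\beta=\tau(x)_\beta$. ∎

**Lemma 15.** *Let $\Phi=\mathcal Q\cdot C_1\wedge\ldots\wedge C_m$ be a QCNF. Let $f$ be computed from the characteristic vector of its argument by a monotone circuit of size $s$ and depth $D\ge1$. Then we can construct in polynomial time a QCNF $\Phi'$ with $m+O(D\sqrt s\log s)$ clauses that is false if and only if $\mathrm{val}(\Phi,f)=1$.*

*Proof.* Name the nodes of the circuit by distinct strings of length $\ell:=\lceil\log s\rceil$, and let $\iota_r$ be the input node that belongs to $C_r$. Number the two children of each gate by $0$ and $1$. Define $\tau:\{0,1\}^{\ell+2}\to\{0,1\}^\ell$ by

$$\tau(v,p,p'):=\begin{cases}\text{child $p$ of $v$}&\text{if $v$ is an OR gate,}\\ \text{child $p'$ of $v$}&\text{if $v$ is an AND gate,}\\ v&\text{otherwise.}\end{cases}$$

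The prefix of $\Phi'$ is

$$\mathcal Q\ \exists z^0\ \forall p_1\,\exists p_1',z^1,e^1\ \ldots\ \forall p_D\,\exists p_D',z^D,e^D,$$

where each $z^d$ is a vector of $\ell$ variables. The matrix consists of

1. $\ell$ unit clauses stating that $z^0$ is the output node,
2. the CNFs $\mathrm{Tab}_\tau((z^{d-1},p_d,p_d'),z^d,e^d)$ for $d\in[D]$,
3. the clauses $C_r\vee\langle z^D\ne\iota_r\rangle$ for $r\in[m]$.

By Lemma 14, the first two groups contain $O(D\sqrt s\log s)$ clauses.

Fix an assignment $\alpha$ to the variables of $\mathcal Q$ and let $S:=\mathrm{fal}(\alpha)$. The existential player can always satisfy the first two groups, and she loses if she does not. When she does, $z^0,\ldots,z^D$ is a walk down from the output node. The universal player chooses the child at OR gates and the existential player chooses it at AND gates. The walk ends in an input node $\iota_r$, and the third group is satisfied if and only if $r\notin S$.

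Evaluate the circuit on $S$. If $f(S)=1$, the universal player can keep the walk on nodes of value $1$, so that $r\in S$. If $f(S)=0$, the existential player can keep it on nodes of value $0$, so that $r\notin S$. Hence $\Phi'$ restricted by $\alpha$ is false if and only if $f(\mathrm{fal}(\alpha))=1$. Since this holds for every $\alpha$, the lemma follows. ∎

Combining this with the selection formulas gives the reduction.

**Theorem 16.** *For every $\eta>0$ there is a polynomial-time algorithm that maps a circuit $\Gamma$ with $n\ge2$ inputs, size $s$ and depth $D$ to a QCNF with at most*

$$(1+\eta)\frac{n}{\log\varphi}+O\big((D+\log n)\sqrt s\log s\big)$$

*clauses, which is false if and only if $\Gamma$ is satisfiable. The hidden constant depends only on $\eta$.*

*Proof.* Take $a,b,q$ from Lemma 10 and let $k:=\lceil n/q\rceil$. We regard $\Gamma$ as computing a function $\chi$ of $kq$ bits, some of which may be unused. By De Morgan's laws we move all negations to the inputs. This increases the size by at most a constant factor and leaves a monotone circuit over literals.

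Consider a literal stating that bit $\beta$ of the $h$-th group of $q$ bits has the value $o$. We replace it by the monotone DNF

$$\bigvee_{\substack{\text{words }A=(A_1,\ldots,A_b)\\ \mathrm{dec}(A)_\beta=o}}\ \ \bigwedge_{j\in[b]}\ \bigwedge_{i\in A_j}\ [K_{h,j,i}\in S].$$

This DNF has constant size. If $S$ is a code set, the only word whose conjunction is true is $(S_{h,1},\ldots,S_{h,b})$, because all sets involved have exactly $a$ elements. So on code sets the DNF has the value of the literal under $\mathrm{dec}(S)$. The resulting monotone circuit therefore computes a function $H$ that represents $\chi$.

The remaining parts of $f_H$ are built from $O(k)$ threshold conditions on $b$ bits each, and from a constant number of conditions on the unit clauses. Since $s\ge n$, the payoff $f_H$ has a monotone circuit of size $O(s)$ and depth $D+O(\log n)$.

Apply Lemma 15 to $\mathtt{Sel}_k$ and this circuit. Correctness follows from Lemma 12. The bound on the number of clauses follows from (7) and $kq<n+q$. ∎

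**Corollary 17.** *Suppose that QCNFs with $m$ clauses can be evaluated in time $O^*(c^m)$ for some $1<c<\varphi$. Then there is a $\delta>0$ such that, for every $\gamma>0$, satisfiability of circuits with $n$ inputs, size at most $n^{2-\gamma}$ and depth at most $n^{\gamma/3}$ can be decided in time $O(2^{(1-\delta)n})$. The same holds for CNFs with $n$ variables and length at most $n^{2-\gamma}$. Both statements also hold with randomised algorithms on both sides.*

*Proof.* Choose $\eta,\delta>0$ with $(1+\eta)\log c/\log\varphi\le1-2\delta$. For the circuits in question, the second term in Theorem 16 is $O(n^{1-\gamma/6}\log n)=o(n)$. Evaluating the resulting QCNF therefore takes time $2^{(1-2\delta)n+o(n)}$.

A CNF of length $L\le n^{2-\gamma}$ has a circuit of size $O(L+n)$ and depth $O(\log n)$, so it is covered by the first statement with a smaller $\gamma$. ∎

## 7 Conclusion

We have shown that QBF with $m$ clauses can be evaluated in time $O^*(\varphi^m)$, improving the $O(1.709^m)$ bound from 2002. The base $\varphi$ is unconditionally optimal for monotone payoffs given by an oracle. It is optimal for QBF itself unless exhaustive search can be beaten exponentially for all shallow circuits of subquadratic size. Under this assumption, the subexponential algorithms now available for bounded-width SAT do not extend to QBF measured by its number of clauses.

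Three questions remain. First, our algorithm uses exponential space, and we do not know the best base achievable in polynomial space. Second, the reduction uses wide clauses and a growing number of alternations, so it does not determine the base for bounded width or for a fixed number of quantifier blocks. Third, the table encoding limits the reduction to subquadratic size, and it would be interesting to derive the same lower bound from the hypothesis of [7] without any size restriction.
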